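\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{psm}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\mf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\sltwo}{\mathrm{SL}(2,\mf Z)}
\newcommand{\gltwo}{\mathrm{GL}(2,\mf Z)}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title[Cuspidal parts of Fourier--Jacobi coefficients]
{Petersson norms of the cuspidal parts of Fourier--Jacobi coefficients:
a direct approach and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ocherer and Das gave a formula for the Fourier coefficients of a Siegel
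modular form of degree $2$ and weight $k$, together with the bound
$\langle\phi_m^\circ,\phi_m^\circ\rangle=O(m^k)$ for the Jacobi cusp forms
that make up its remainder. We give a short proof of the formula. We show
that the bound is false whenever the form has a non-zero Klingen component:
the true order is then $m^{2k-3}$. We also find the optimal exponent for the
remainder itself. The proofs use neither differential operators nor an
extension of the Petersson product.
\end{abstract}
\maketitle

\section{Introduction}

A Siegel modular form of degree $2$ and even weight $k\geq4$ is a sum
\begin{equation}\label{dec}
F=a_0E_{2,0}+[f]+G
\end{equation}
of a multiple of the Siegel Eisenstein series, the Klingen Eisenstein series
of an elliptic cusp form $f$, and a cusp form $G$. In questions of growth
the middle term is the delicate one, because it contributes both to the main
term and to the error. To separate the two contributions, B\"ocherer
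\cite{BV} split the Fourier--Jacobi coefficients into their Eisenstein and
cuspidal parts,
\[ \phi_m=\mc E_m+\phi_m^\circ . \]
For square-free $m$ he matched these parts with subseries of the series for
the Fourier coefficients of $[f]$. Paul \cite{P,PS} extended this to every
index and degree.

The principal result of B\"ocherer and Das \cite{BD} consists of the
following assertions, for arbitrary $F$. We use the numbering of the arXiv
version.
\begin{itemize}
\item[(A)] An explicit formula for the Fourier coefficients of $F$, whose
remainder is the Fourier coefficient $a_F^\circ(T)$ of $\phi_m^\circ$
(Theorem~6.8).
\item[(B)] The bound $\langle\phi_m^\circ,\phi_m^\circ\rangle=O(m^k)$
(Theorem~6.4), and its consequence
$a_F^\circ(T)=O(\det(T)^{k/2-1/4+\varepsilon})$ for reduced $T$
(Corollary~6.5).
\end{itemize}

Our purpose is to treat these questions as simply as possible. We prove (A)
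in full in Theorem~\ref{formula}. \emph{We do not prove \textup{(B)} as
stated, because it is false.} Each of its two bounds holds if and only if
$f=0$, so both fail for the form $[\Delta]$ of weight $12$. For $f\neq0$ we
prove instead, in Theorems~\ref{norm} and~\ref{coeff}, that
\[
\langle\phi_m^\circ,\phi_m^\circ\rangle\asymp m^{2k-3}\quad(m\text{ large}),
\qquad
a_F^\circ(T)=O\big(\det(T)^{\frac{3k}4-\frac54+\varepsilon}\big)
\quad(T\text{ reduced}),
\]
and that the exponent $\frac{3k}4-\frac54$ cannot be lowered. The faulty
step in \cite{BD} is located in Remark~\ref{gap}.

\subsection*{Applications:}
Two applications in \cite{BD} depend on (B), and we revisit them.

\noindent\textsl{(i)} In the formula for the number of representations of a
binary form by an even unimodular form, the error term must be enlarged. We
give the optimal exponent in Corollary~\ref{rep}.

\noindent\textsl{(ii)} The determination of a modular form by its
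fundamental Fourier coefficients remains true; see Corollary~\ref{fund}.

\subsection*{Discussion of the method and the structure of the paper:}
The Eisenstein part of a Jacobi form is determined by its singular terms. In
section~\ref{eis} this reduces (A) to a M\"obius inversion. In
section~\ref{cusp} we regroup the series defining $[f]$ and find that each
coefficient of $\phi_m^\circ$ is a sum of coefficients of the Eisenstein
parts $\mc E_N$. The upper bounds in section~\ref{bounds} then follow by
counting lattice points. This takes the place of the growth-killing
operators, the extended Petersson product and the adjoint Hecke operators of
\cite[\S\S3, 5, 6.1, 6.2 and Appendix]{BD}. The lower bound for the norm
comes from restricting $F$ to the diagonal, and is independent of
section~\ref{cusp}. No result of \cite{BD} is used.

Several ideas are borrowed. The arithmetic functions and the inversion in
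section~\ref{eis} are those of \cite[\S4]{BD}; we only remove the
computations at the individual cusps. The identification of $\mc E_m$ with a
subseries is due to B\"ocherer and Paul, and we reprove the case we need.
Estimating the coefficients of $[f]$ directly from its defining series goes
back to Kitaoka \cite{Ki79}. The exponent $\frac{3k}4-\frac54$ occurs as an
upper bound in \cite{BV} for special $T$, and \cite[\S9]{P} continues that
analysis by means of the pullback formula. (We describe \cite{BV,P} from the
accounts in \cite{BD,PS}.) We know of no earlier source for the order
$m^{2k-3}$ or for the optimality of this exponent.

\section{Notation and preliminaries}

\subsection{General notation}
Put $e(z)=e^{2\pi iz}$ and $M[N]=N'MN$, where $N'$ is the transpose of $N$.
We abbreviate the half-integral matrix
$T=\begin{psm}n&r/2\\ r/2&m\end{psm}$ to $(n,r,m)$ and put
$D=D(T)=4mn-r^2$. A matrix $T>0$ is reduced if $|r|\leq m\leq n$. In that
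case
\begin{equation}\label{red}
3mn\leq D\leq4mn,\qquad
T[X]\geq\tfrac12(nx_1^2+mx_2^2)\quad\text{for } X=(x_1,x_2)'.
\end{equation}
Implied constants may depend on $F$ and on the exponents $\varepsilon$ and
$\beta$.

\subsection{Siegel modular forms}
(1) Let $M^1_k$ and $M^2_k$ be the spaces of modular forms of even weight
$k\geq4$ for $\sltwo$ and $\Gamma_2=\mathrm{Sp}(2,\mf Z)$. Fourier
coefficients are written $a_h(n)$ and $a_F(T)$, and $\Phi$ is Siegel's
operator. The coefficient $a_F(T)$ depends only on the $\gltwo$-class of
$T$. If $T$ has rank one, it equals $a_{\Phi F}(\gcd(n,r,m))$.

(2) We have $\Phi E_{2,0}=E_k=1+c_k\sum_{n\geq1}\sigma_{k-1}(n)e(n\tau)$,
with $c_k=2/\zeta(1-k)$. The coefficients $a_2^k(T)$ of $E_{2,0}$ satisfy
$|a_2^k(T)|\asymp D^{k-3/2}$ for $T>0$, by the explicit formula in
\cite[\S6]{EZ}. We put $a_2^k(T)=0$ if $T$ is not half-integral.

(3) Write $Z=\begin{psm}\tau&z\\ z&\tau'\end{psm}$, and let
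$C_{2,1}\subset\Gamma_2$ consist of the matrices with last row
$(0,0,0,\pm1)$. For a cusp form $f\in M^1_k$ put $f^*(Z)=f(\tau)$. The
series
\begin{equation}\label{kl}
[f]=\sum_{g\in C_{2,1}\backslash\Gamma_2}f^*|_kg
\end{equation}
converges absolutely and locally uniformly, and $\Phi[f]=f$ \cite{Kl}. Thus
$a_0$ and $f$ in \eqref{dec} are determined by $\Phi F=a_0E_k+f$. Note that
$f\neq0$ forces $k\geq12$, and $G\neq0$ forces $k\geq10$. We use Deligne's
bound $a_f(n)\ll n^{(k-1)/2+\varepsilon}$ and Hecke's bound
$a_G(T)\ll D^{k/2}$.

\subsection{Jacobi forms}\label{jac}
(1) Let $\phi=\sum c(n,r)e(n\tau+rz)$ be a Jacobi form of weight $k$ and
index $m\geq1$. Its singular part $\phi^\sing$ is the subseries over
$4mn=r^2$. By \cite[\S2]{EZ}, $\phi$ is uniquely the sum of a cusp form and
an Eisenstein series, namely the Eisenstein series with the same singular
part. The latter is
\begin{equation}\label{proj}
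\sum_{\gamma\in\Gamma_\infty\backslash\sltwo}\phi^\sing|_{k,m}\gamma,
\qquad \Gamma_\infty=\left\{\pm\begin{psm}1&*\\0&1\end{psm}\right\}.
\end{equation}
The operator $(\phi|U_l)(\tau,z)=\phi(\tau,lz)$ multiplies the index by
$l^2$. It commutes with the action of $\sltwo$ and with taking singular
parts, so it preserves Eisenstein series.

(2) For $F=\sum_m\phi_m(\tau,z)e(m\tau')$ and $m\geq1$, we write the above
decomposition, and the resulting one of the Fourier coefficients, as
\[ \phi_m=\mc E_m+\phi_m^\circ,\qquad a_F(T)=a_F^\Eis(T)+a_F^\circ(T). \]
The Fourier--Jacobi coefficients $e_{k,m}$ of $E_{2,0}$ are Eisenstein
series (\cite{BFJ}; see also \cite[\S\S4, 6]{EZ}), and those of $G$ are cusp
forms. Hence
\begin{equation}\label{split}
\phi_m^\circ(F)=\phi_m^\circ([f])+\phi_m(G).
\end{equation}

(3) Let $\phi$ be a cusp form, $\tau=u+iv$ and $z=x+iy$. Then
$\|\phi\|^2=\langle\phi,\phi\rangle$ is the integral of
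$|\phi|^2v^ke^{-4\pi my^2/v}$ against $v^{-3}du\,dv\,dx\,dy$ over a
fundamental domain for $\sltwo\ltimes\mf Z^2$, which has finite volume. The
theta components $h_r=\sum_nc(n,r)e(D\tau/4m)$ are modular forms of weight
$k-\frac12$. By \cite[Thm.~5.3]{EZ}, $\|\phi\|^2$ is an absolute constant
times
\[ m^{-1/2}\int_{\sltwo\backslash\mf H_1}\ \sum_{-m<r\leq m}|h_r|^2\,
v^{k-5/2}\,du\,dv . \]
Within the strip $|u|\leq\frac12$, the usual fundamental domain contains the
region $v\geq1$ and lies in the region $v\geq\frac12$. Parseval's identity
therefore gives
\begin{equation}\label{pars}
\begin{gathered}
I_1(\phi)\ll\|\phi\|^2\ll I_{1/2}(\phi),\qquad\text{where}\\
I_b(\phi)=m^{-1/2}\sum_{-m<r\leq m}\ \sum_n|c(n,r)|^2
\int_b^\infty e^{-\pi Dv/m}v^{k-5/2}\,dv .
\end{gathered}
\end{equation}

\section{The Eisenstein part of the Fourier--Jacobi coefficients}\label{eis}

For $h\in M^1_k$ and $t^2\mid m$ put, as in \cite{BD},
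\[
g_h(m)=\sum_{d^2\mid m}\mu(d)a_h(m/d^2),\qquad
\alpha_m(t;h)=\sum_{l\mid t}\mu(t/l)\frac{g_h(m/l^2)}{g_k(m/l^2)},
\]
where $g_k(m)=\sum_{d^2\mid m}\mu(d)\sigma_{k-1}(m/d^2)
=m^{k-1}\prod_{p\mid m}(1+p^{1-k})$.

\begin{thm}\label{formula}
For $F\in M^2_k$ and $m\geq1$,
\begin{equation}\label{Em}
\mc E_m=c_k^{-1}\sum_{t^2\mid m}\alpha_m(t;\Phi F)\,e_{k,m/t^2}|U_t .
\end{equation}
Consequently, for every $T=(n,r,m)>0$,
\begin{equation}\label{aF}
a_F(T)=c_k^{-1}\sum_{t^2\mid m}\alpha_m(t;\Phi F)\,
a_2^k\Big(n,\frac rt,\frac m{t^2}\Big)+a^\circ_{[f]}(T)+a_G(T).
\end{equation}
\end{thm}

\begin{proof}
Put $h=\Phi F$. The singular half-integral matrices with last entry $m$ are
the $(m\lambda^2,2m\lambda,m)$, where $\lambda\in\mf Q$ has a denominator
$q$ with $q^2\mid m$. Such a matrix has content $m/q^2$. Thus
\begin{equation}\label{sing}
\phi_m^\sing=\sum_\lambda a_h(m/q^2)\,e(m\lambda^2\tau+2m\lambda z).
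\end{equation}
Let $\vartheta_m=\sum_{\lambda\in\mf Z}e(m\lambda^2\tau+2m\lambda z)$. Then
$\vartheta_{m/l^2}|U_l$ is the same sum taken over
$\lambda\in l^{-1}\mf Z$. Since
$a_h(m/q^2)=\sum_{q\mid l,\ l^2\mid m}g_h(m/l^2)$, we obtain
\begin{equation}\label{sing2}
\phi_m^\sing=\sum_{l^2\mid m}g_h(m/l^2)\,\vartheta_{m/l^2}|U_l .
\end{equation}
Apply this to $E_{2,0}$, for which $g_h=c_kg_k$. M\"obius inversion gives
\[ c_kg_k(m)\,\vartheta_m=\sum_{d^2\mid m}\mu(d)\,e_{k,m/d^2}^\sing|U_d . \]
Insert this in \eqref{sing2} and put $t=ld$. We find that the two sides of
\eqref{Em} have the same singular part. Both are Eisenstein series, so they
are equal. Formula \eqref{aF} now follows from \eqref{split}.
\end{proof}

In particular,
\begin{equation}\label{sqfree}
a_F^\Eis(T)=\frac{a_{\Phi F}(m)}{c_k\,\sigma_{k-1}(m)}\,a_2^k(T)
\qquad\text{if $m$ is square-free.}
\end{equation}

\begin{cor}\label{eisbd}
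Let $f\neq0$ and $0<\beta<\frac{k-1}2$. Then
$a^\Eis_{[f]}(T)\ll D^{k-3/2}m^{-\beta}$ for all $T=(n,r,m)>0$.
\end{cor}

\begin{proof}
Deligne's bound gives $g_f(N)/g_k(N)\ll N^{-\beta}$, so
$\alpha_m(t;f)\ll t\,(m/t^2)^{-\beta}\leq t^km^{-\beta}$. The $t$-th term of
the sum in \eqref{aF} is therefore $\ll t^{3-k}D^{k-3/2}m^{-\beta}$, and
$\sum t^{3-k}$ converges.
\end{proof}

\section{The cuspidal part of the Fourier--Jacobi coefficients of $[f]$}
\label{cusp}

Let $\mc P$ consist of $X_0=(0,1)'$ and the primitive vectors
$X=(x_1,x_2)'\in\mf Z^2$ with $x_1\geq1$. For $X\in\mc P$ choose
$V_X\in\gltwo$ with second column $X$, taking $V_{X_0}=1_2$. The matrix
$T[V_X]$ has the same determinant as $T$, and its last entry is $T[X]$.

\begin{prop}\label{regroup}
For every $T>0$,
\[ a^\circ_{[f]}(T)=\sum_{X\in\mc P,\ X\neq X_0}a^\Eis_{[f]}(T[V_X]). \]
\end{prop}

\begin{proof}
Taking last rows identifies $C_{2,1}\backslash\Gamma_2$ with the set of
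primitive rows $w=(w_1,w_2,w_3,w_4)\in\mf Z^4$ up to sign. Let $f_w$ be the
corresponding term of \eqref{kl}, so that $f_w|_kg=f_{wg}$ for
$g\in\Gamma_2$. For $V\in\gltwo$ put
$L(V)=\begin{psm}V^{-1}&0\\0&V'\end{psm}\in\Gamma_2$. If $V$ has second
column $(q,j)'$, then $L(V)$ has last row $(0,0,q,j)$, and hence
\begin{equation}\label{czero}
f_{(0,0,q,j)}(Z)=f(j^2\tau-2jqz+q^2\tau').
\end{equation}
These terms contribute only to singular Fourier coefficients.

For every other $w$ there is exactly one $X\in\mc P$ with
$w_1x_1+w_2x_2=0$. Let $K_X$ be the sum of the $f_w$ belonging to $X$.
Integral translations of $Z$ do not change $(w_1,w_2)$, so $K_X$ has a
Fourier expansion. Since $L(V)$ changes $(w_1,w_2)$ into $(w_1,w_2)V^{-1}$,
we have $K_X=K_{X_0}|_kL(V_X)$. So the coefficient of $K_X$ at $T$ is the
coefficient of $K_{X_0}$ at $T[V_X]$.

It remains to expand $K_{X_0}$. Its rows may be normalised by $w_1>0$,
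$w_2=0$. Each of them is uniquely of the form
\[ (qc,0,qd,j)=(0,0,q,j)\,\widetilde\gamma,\qquad
q,c\geq1,\quad\gcd(q,j)=\gcd(c,d)=1 . \]
Here $\gamma=\begin{psm}*&*\\ c&d\end{psm}$ represents a non-trivial coset
in $\Gamma_\infty\backslash\sltwo$, and $\widetilde\gamma\in\Gamma_2$ acts
as $\gamma$ on the first and third coordinates and fixes the other two. By
\eqref{czero} and \eqref{sing}, the sum of $f_{(0,0,q,j)}$ over these $q,j$
is $\sum_{m\geq1}\phi_m^\sing e(m\tau')$. Therefore, by \eqref{proj},
\[
K_{X_0}=\sum_{\gamma\notin\Gamma_\infty}\ \sum_{m\geq1}
(\phi_m^\sing|_{k,m}\gamma)\,e(m\tau')
=\sum_{m\geq1}(\mc E_m-\phi_m^\sing)\,e(m\tau').
\]
The convergence of \eqref{kl} allows us to regroup and to take Fourier
coefficients termwise. We conclude that
$a_{[f]}(T)=\sum_{X\in\mc P}a^\Eis_{[f]}(T[V_X])$ for $T>0$. The term
$X=X_0$ is $a^\Eis_{[f]}(T)$.
\end{proof}

Together with Corollary~\ref{eisbd} this gives, for $f\neq0$ and
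$1<\beta<\frac{k-1}2$,
\begin{equation}\label{key}
a^\circ_{[f]}(T)\ll D^{k-3/2}S_\beta(T),\qquad
S_\beta(T)=\sum_{x_1\geq1}\ \sum_{x_2\in\mf Z}T[X]^{-\beta}.
\end{equation}

\section{Bounds for Petersson norms and Fourier coefficients}\label{bounds}

\subsection{The norm of $\phi_m^\circ$}

\begin{thm}\label{norm}
Let $F\in M^2_k$ be decomposed as in \eqref{dec}.
\begin{itemize}
\item[(i)] If $f=0$, then
$\langle\phi_m^\circ,\phi_m^\circ\rangle\ll m^k$.
\item[(ii)] If $f\neq0$, then
$\langle\phi_m^\circ,\phi_m^\circ\rangle\asymp m^{2k-3}$ for all
sufficiently large $m$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is Hecke's argument, as in \cite{KS}. The function
$\det(\mathrm{Im}\,Z)^{k/2}|G(Z)|$ is bounded. Integrate $G(Z)e(-m\tau')$
over a period on the line $\mathrm{Im}\,\tau'=y^2/v+1/m$, where
$\det\mathrm{Im}\,Z=v/m$. This gives
$|\phi_m(G)|^2v^ke^{-4\pi my^2/v}\ll m^k$, and so
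$\|\phi_m(G)\|^2\ll m^k$. By \eqref{split} this proves (i). Since $k<2k-3$,
it also reduces (ii) to the case $F=[f]$.

\smallskip
\emph{Lower bound.} Fix $n$ with $a_f(n)\neq0$. The coefficient of
$e(n\tau)$ in $F\begin{psm}\tau&0\\0&\tau'\end{psm}$ is an element of
$M^1_k$ in the variable $\tau'$, with constant term $a_f(n)$. It differs
from $a_f(n)E_k$ by a cusp form, so
\[ \sum_{r^2\leq4mn}a_F(n,r,m)=c_k\,a_f(n)\,\sigma_{k-1}(m)+O(m^{k/2}). \]
At most two terms on the left are singular. They are $O(1)$, since their
content divides $n$. The other $O(m^{1/2})$ terms have Eisenstein part
$O(m^{k-11/2})$, by Corollary~\ref{eisbd} with $\beta=4$. So for large $m$,
by Cauchy--Schwarz,
\[
m^{2k-2}\ll\Big|\sum_{r^2<4mn}a_F^\circ(n,r,m)\Big|^2
\ll m^{1/2}\sum_{r^2<4mn}|a_F^\circ(n,r,m)|^2 .
\]
If $m>4n$, these terms have $|r|<m$. They also have $D/m\leq4n$, so their
integrals in $I_1(\phi_m^\circ)$ are bounded below by a positive constant.
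Thus \eqref{pars} gives $\|\phi_m^\circ\|^2\gg m^{2k-3}$.

\smallskip
\emph{Upper bound.} Put $\eta=D/m$. For $v\geq\frac12$ we have
$e^{-\pi\eta v}\leq e^{-\pi\eta/4}e^{-\pi\eta v/2}$, whence
\[
D^{2k-3}\int_{1/2}^\infty e^{-\pi\eta v}v^{k-5/2}\,dv
\ll m^{2k-3}\eta^{k-3/2}e^{-\pi\eta/4}\ll m^{2k-3}\eta^2 .
\]
The sum $\sum_{X\neq0}T[X]^{-4}$ depends only on the class of $T$, so by
\eqref{red} it is bounded by an absolute constant. Hence
$S_4(T)^2\ll S_4(T)$. Now \eqref{pars} and \eqref{key} give
\begin{equation}\label{count}
\|\phi_m^\circ\|^2\ll m^{2k-7/2}
\sum_{\substack{T=(n,r,m)>0\\ -m<r\leq m}}\ \sum_{x_1\geq1,\ x_2\in\mf Z}
\eta^2\,T[X]^{-4}.
\end{equation}
Put $N=T[X]$ and $\rho=rx_1+2mx_2$. The pair $(T,X)$ is determined by
$x_1$, $x_2\bmod x_1$, $\rho$ and $N$. Indeed, the first three determine
$r\bmod2m$, hence $r$ and $x_2$, and then $N$ determines $n$. The identity
\[ 4mN=Dx_1^2+\rho^2 \]
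shows that $\eta\leq4N/x_1^2$ and $|\rho|\leq2\sqrt{mN}$. So the double sum
in \eqref{count} is
\[
\ll\sum_{x_1\geq1}\ \sum_{N\geq1}x_1\cdot\sqrt{mN}\cdot
\frac{N^2}{x_1^4}\cdot N^{-4}
=\sqrt m\;\zeta(3)\,\zeta(3/2). \qedhere
\]
\end{proof}

\begin{rmk}\label{gap}
The proof of (B) in \cite{BD} breaks down at Lemma~3.6. That lemma asserts
that a function built from $\phi_m$ is bounded on all of
$C_{2,1}\backslash\mf H_2$, uniformly in $m$, because it is a subseries of a
series estimated absolutely in Lemma~3.5. But the absolute estimate is made
only on Siegel's fundamental domain. It is extended by
$\Gamma_2$-invariance, which the subseries does not have. Proposition~6.2 of
\cite{BD} then applies the lemma at points with
$\det(\mathrm{Im}\,Z)/v=1/m$. For large $m$, no $C_{2,1}$-translate of such
a point lies in Siegel's domain.
\end{rmk}

\subsection{The size of the remainder in Theorem~\ref{formula}}

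\begin{thm}\label{coeff}
Let $F\in M^2_k$. For all reduced $T>0$,
\[ a_F^\circ(T)\ll D^{\frac{3k}4-\frac54+\varepsilon}. \]
If $f\neq0$, then $|a_F^\circ(T)|\gg D^{\frac{3k}4-\frac54}$ along a
sequence of reduced $T$ with $D\to\infty$.
\end{thm}

For the second assertion we need two further standard facts.

\smallskip
(a) If $T>0$ is anisotropic modulo an odd prime $p$, then the coefficient of
$F|T(p)$ at $T$ is $a_F(pT)$; see the formula for the Hecke operator $T(p)$
in \cite[Ch.~2]{An}. The form $E_{2,0}$ has eigenvalue
$(1+p^{k-2})\sigma_{k-1}(p)$ under $T(p)$. For a normalised eigenform $f$,
the form $[f]$ has eigenvalue $(1+p^{k-2})a_f(p)$; see \cite{Ku} and
\cite[Kap.~IV]{Fr}.

(b) Let $f_1,f_2,\ldots$ be the normalised cuspidal eigenforms in $M^1_k$,
and put $\lambda_i(p)=a_{f_i}(p)p^{-(k-1)/2}\in[-2,2]$. Let $\psi$ be the
trivial character or a primitive quadratic character. Then, as $s\to1^+$,
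\[ \sum_p\psi(p)\lambda_i(p)\lambda_j(p)\,p^{-s}
=\delta\log\frac1{s-1}+O(1), \]
where $\delta=1$ if $i=j$ and $\psi$ is trivial, and $\delta=0$ otherwise.
Indeed, the Rankin--Selberg $L$-function of the newforms $f_i$ and
$f_j\otimes\psi$ has a simple pole at $s=1$ if they coincide, and is finite
and non-zero there otherwise \cite{JS,Sh}. For non-trivial $\psi$ their
levels differ.

\begin{proof}[Proof of Theorem~\ref{coeff}]
If $G\neq0$, then $k\geq10$ and so $\frac k2<\frac{3k}4-\frac54$. By
\eqref{split} and Hecke's bound we may assume that $F=[f]\neq0$.

Take $\beta=\frac{k-1}2-\varepsilon$. Use \eqref{red} and $m\leq n$, and
compare the sum over $x_2$ with an integral. This gives
\[ S_\beta(T)\ll\sum_{x_1\geq1}(nx_1^2)^{-\beta}\,x_1\sqrt{n/m}
\ll n^{1/2-\beta}m^{-1/2}. \]
Since $n\asymp D/m$ and $m\leq D^{1/2}$, it follows from \eqref{key} that
\[ a_F^\circ(T)\ll D^{\frac{k-1}2+\varepsilon}m^{\frac{k-3}2}
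\leq D^{\frac{3k}4-\frac54+\varepsilon}. \]

For the lower bound, Theorem~\ref{norm} provides a prime $m$ with
$\phi_m^\circ\neq0$. A non-zero theta component of $\phi_m^\circ$ is modular
of positive weight. It is therefore unbounded on $\mf H_1$ and has
infinitely many non-zero coefficients. So there is a reduced $T_0=(n,r,m)$
with $a_F^\circ(T_0)\neq0$. Write $f=\sum_i\nu_if_i$ and
$b_i=\nu_i\,a^\circ_{[f_i]}(T_0)$. Then $B=\sum_i|b_i|^2>0$.

Let $\chi$ be the character of $\mf Q(\sqrt{-D(T_0)})$, and let
$p\nmid2mD(T_0)$ be a prime with $\chi(p)=-1$. By (a), passing from $T_0$ to
$pT_0$ multiplies $a_{[f_i]}$ by $(1+p^{k-2})a_{f_i}(p)$. By (a) and
\eqref{sqfree}, it multiplies $a^\Eis_{[f_i]}$ by the same factor. Hence
\[ a_F^\circ(pT_0)=(1+p^{k-2})\,p^{\frac{k-1}2}\,\xi(p),\qquad
\xi(p)=\sum_ib_i\lambda_i(p). \]
By (b),
\[ \sum_p(1-\chi(p))\,|\xi(p)|^2p^{-s}=B\log\frac1{s-1}+O(1). \]
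So $|\xi(p)|^2\geq B/4$ for infinitely many of our primes. For these,
$pT_0$ is reduced and
$|a_F^\circ(pT_0)|\gg p^{(3k-5)/2}\asymp D(pT_0)^{(3k-5)/4}$.
\end{proof}

\begin{rmk}
If $f=0$, then $a_F^\circ=a_G$, and the second bound in (B) is Kitaoka's
estimate for cusp forms \cite{Ki84}. Stronger bounds for both $a_G(T)$ and
$\|\phi_m(G)\|$ are available; see \cite{WY} and the references there.
\end{rmk}

\section{Some applications}

\subsection{Representation numbers}
Let $S$ be a positive definite even unimodular matrix of size $2k$. Let
$\theta_S\in M^1_k$ be its theta series, and let $A(S,T)$ be the number of
integral $2k\times2$ matrices $Y$ with $\frac12S[Y]=T$.

\begin{cor}\label{rep}
For reduced $T=(n,r,m)>0$,
\[
A(S,T)=c_k^{-1}\sum_{t^2\mid m}\alpha_m(t;\theta_S)\,
a_2^k\Big(n,\frac rt,\frac m{t^2}\Big)
+O\big(\det(T)^{\frac{3k}4-\frac54+\varepsilon}\big).
\]
If $\theta_S\neq E_k$, the exponent $\frac{3k}4-\frac54$ cannot be lowered.
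\end{cor}

\begin{proof}
Apply Theorems~\ref{formula} and~\ref{coeff} to the degree $2$ theta series
of $S$, for which $f=\theta_S-E_k$.
\end{proof}

For the Leech lattice the optimal exponent is thus $31/4$, whereas
\cite[Thm.~7.3]{BD} asserts $23/4$.

\subsection{Fundamental Fourier coefficients}
Saha \cite{Sa} proved the following statement for non-zero cusp forms. Its
extension to the remaining forms is \cite[Prop.~7.7]{BD}, whose proof uses
(B). We take the same matrices as there, but keep $m$ fixed.

\begin{cor}\label{fund}
If $F\in M^2_k$ is not a cusp form, then $a_F(T)\neq0$ for a sequence of
$T>0$ with $D(T)$ odd, square-free and tending to infinity.
\end{cor}

\begin{proof}
There is a square-free $m$ with $a_{\Phi F}(m)\neq0$. If $a_0\neq0$, any
large prime will do. Otherwise $\Phi F$ is a non-zero cusp form of level
one, and such a form has a non-zero coefficient of square-free index
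\cite{AD}. By Dirichlet's theorem, $D=4mn-1$ is prime for infinitely many
$n\geq m$. For $T=(n,1,m)$, formula \eqref{sqfree} gives
$|a_F^\Eis(T)|\asymp D^{k-3/2}$, while $a_F^\circ(T)=o(D^{k-3/2})$ by
Theorem~\ref{coeff}.
\end{proof}

\end{document}
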